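\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}

\begin{document}

\title[Uniqueness of ground states for parent Hamiltonians]{Uniqueness of ground states for Wess--Zumino--Witten and lattice Laughlin parent Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Null vectors in conformal field theory give rise to non-negative lattice Hamiltonians that annihilate a prescribed conformal block. Examples are the spin-$S$, $SU(n)$ and $SO(n)$ generalisations of the Haldane--Shastry chain and the lattice Laughlin models of Tu, Nielsen, Cirac and Sierra. The absence of further ground states has mostly rested on exact diagonalisation of small systems. We prove it for all levels, all filling fractions $1/q$ with $q\geq 2$ and all positions of the lattice sites, without restricting to singlets. In addition, we show that the Laughlin ground state remains unique for all positions of up to $q(M-1)+1$ quasiholes, where $M$ is the number of particles. In particular, no level crosses the ground state when these quasiholes are braided.
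\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The Haldane--Shastry chain \cite{Hal88,Sha88} consists of $N$ spins $1/2$ placed at the $N$th roots of unity, and for even $N$ its ground state is an explicit Jastrow product. Cirac and Sierra \cite{CS10} identified this state with a conformal block of the $SU(2)_1$ Wess--Zumino--Witten model. Nielsen, Cirac and Sierra \cite{NCS11,NCS12} then used null vectors to construct, for any spin $S=k/2$ and any distinct sites $z_1,\ldots,z_N\in\C$, a parent Hamiltonian
\begin{equation}
\label{Hintro}
H=\sum_{i=1}^N\mathcal{C}_i^*\mathcal{C}_i,\qquad \mathcal{C}_i=\Pi_i\sum_{j\neq i}w_{ij}\mathbf{S}_j,
\end{equation}
that annihilates the corresponding $SU(2)_k$ block. Here, $\Pi_i$ couples the vector index of $\mathbf{S}_j$ and the spin at site $i$ to total spin $S+1$. The couplings are usually taken to be either \emph{rational} or \emph{trigonometric}:
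\begin{equation}
\label{w}
w_{ij}=\frac{1}{z_i-z_j}\qquad\text{or}\qquad w_{ij}=\frac{z_i+z_j}{z_i-z_j}.
\end{equation}
The same spin-$S$ states and chains were studied from a different point of view by Greiter, Thomale and collaborators \cite{GT09,TRSG12}. The construction was extended to $SO(n)$ by Tu \cite{Tu13}, and to $SU(n)$ by Tu, Nielsen and Sierra \cite{TNS14} and by Bondesan and Quella \cite{BQ14}.

A second family was introduced by Tu, Nielsen, Cirac and Sierra \cite{TNCS14}. It describes hard-core bosons ($q$ even) or fermions ($q$ odd) in a lattice version of the Laughlin state at filling $1/q$. Nielsen \cite{Nie15} added quasiholes, with strengths $p_1,\ldots,p_Q$ and positions $\eta_1,\ldots,\eta_Q$, in order to study braiding. The Hamiltonians are of the form $\sum_i\Lambda_i^*\Lambda_i$, with
\begin{equation}
\label{Lambda}
\Lambda_i=\sum_{j\neq i}\frac{d_j-d_i(qn_j-1)}{z_i-z_j}-\sum_{l=1}^Q\frac{p_l}{z_i-\eta_l}\,d_i,
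\end{equation}
where $d_j$ annihilates a particle at site $j$ and $n_j=d_j^*d_j$.

By construction, all of these Hamiltonians are non-negative and annihilate the intended state. Whether they annihilate anything else is a separate question. It matters for their use as models: for instance, adiabatic transport of quasiholes produces a Berry phase only if the ground state stays non-degenerate along the whole path.

Some cases are understood. For the original chain, the spectrum is known. Among singlets, the null vector conditions are those that cut out the conformal blocks, so that uniqueness in this sector belongs to the theory developed in \cite{TUY89,FSV95,Bea96}; for rational couplings, we expect that the same theory can be made to handle the other sectors. However, \eqref{Hintro} contains no singlet projection, and with trigonometric couplings further zero modes can occur: if $N=2$ and $z_1=-z_2$, then $H=0$. To the best of our knowledge, uniqueness for the trigonometric models of higher spin, and for the Laughlin models with $q\geq3$ or with quasiholes, has been supported only by numerical computations.

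In this paper, we prove uniqueness for both families. We treat the spin models for an arbitrary simple Lie algebra, with a simple current of arbitrary level at each site. With rational couplings, the conformal block is always the only zero mode. With trigonometric couplings, we obtain the same conclusion, for all positions of the sites, for the spin-$S$, $SO(n)$ and alternating $SU(n)$ models with $N\geq4$ even, and for the uniform $SU(n)$ models with $N=2n,3n,\ldots$. For the Laughlin models with $M$ particles, we prove uniqueness for all positions of sites and quasiholes as long as $Q\leq q(M-1)+1$, and we show by an example that a restriction on $Q$ is needed.

In both cases, we convert the null vector conditions into first order differential equations. For the spin models, these live on a product of flag varieties, and there are exactly as many equations as variables. For the Laughlin models, they hold at first only at lattice points, and we use their compatibility to show that they hold everywhere. The underlying devices are standard: coherent states in the first case, and in the second the replacement of a lattice wave function by an interpolating polynomial, familiar from the Haldane--Shastry chain.

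The paper is organised as follows. Section \ref{Sec:Prel} defines the models and states the facts on conformal blocks that we need. In Section \ref{Sec:PDE}, we reduce uniqueness for the spin models to the invertibility of a single linear map and give two criteria for it. These are applied in Section \ref{Sec:Spin}. The Laughlin models are treated in Section \ref{Sec:Laughlin}, which is independent of the two preceding sections, and Section \ref{Sec:Out} lists some questions that we leave open.

\subsection*{Notation}
The sites $z_1,\ldots,z_N$ are distinct complex numbers, assumed non-zero whenever trigonometric couplings are used. The quasihole positions $\eta_l$ differ from all sites, but may coincide with each other. We write $\mathbb{N}=\{1,2,\ldots\}$.

\section{Preliminaries}
\label{Sec:Prel}

\subsection{Minuscule coweights}
Let $\g$ be a complex simple Lie algebra, with simply connected group $G$, Cartan subalgebra $\mathfrak{h}$, Weyl group $W$, highest root $\theta$, coweight lattice $P^\vee$ and coroot lattice $Q^\vee$. A non-zero dominant coweight $\mu$ is \emph{minuscule} if $\langle\mu,\alpha\rangle\in\{0,\pm1\}$ for all roots $\alpha$. It is then a fundamental coweight, and the fundamental weight $\omega_\mu$ attached to the same node satisfies $\langle\omega_\mu,\theta^\vee\rangle=1$.

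We fix a level $k\in\mathbb{N}$. Let $V$ be the irreducible $\g$-module with highest weight $k\omega_\mu$ and highest weight vector $v_+$, and let $Y=G\cdot[v_+]\subset\mathbb{P}V$. For $y\in Y$, we write $\p_y\subset\g$ for the stabiliser of $y$ and $\n_y$ for its nilradical. The tangent space at $y$ is $\g/\p_y$, and it has the same dimension as $\n_y$. Each $\nu\in W\mu$ labels a torus fixed point $y\in Y$, at which
\begin{equation}
\label{fixed}
\n_y=\bigoplus_{\langle\nu,\alpha\rangle=1}\g_\alpha,\qquad \g/\p_y\cong\bigoplus_{\langle\nu,\alpha\rangle=-1}\g_\alpha.
\end{equation}

Let $K\subset\g\otimes V$ be the irreducible submodule generated by $e_\theta\otimes v_+$. At $y=[v_+]$, a Levi factor of $\p_y$ preserves the line $\C v_+$ and acts irreducibly on $\n_y\ni e_\theta$. Hence $\n_y\otimes v_+\subset K$, and translation by $G$ gives
\begin{equation}
\label{K}
K=\mathrm{span}\{X\otimes v\mid [v]\in Y,\ X\in\n_{[v]}\}.
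\end{equation}

For $\g=\mathfrak{sl}_n$ and the first node, we have $V=S^k\C^n$ and $Y=\mathbb{P}^{n-1}$; for $n=2$, this is spin $k/2$. For $\g=\mathfrak{so}_n$, the first node and $k=1$, we obtain the vector representation.

\subsection{Spin Hamiltonians}
We attach a minuscule coweight $\mu_j$ to each site, and write $V_j$, $Y_j$, $K_j$ for the associated objects. The state space is $\mathcal{H}=(V_1\otimes\cdots\otimes V_N)^*$, with an inner product invariant under the compact form of $G$. Given couplings $w_{ij}$ and $\psi\in\mathcal{H}$, we let $\mathcal{C}_i\psi$ be the restriction of the functional
\[
X\otimes v_1\otimes\cdots\otimes v_N\mapsto\sum_{j\neq i}w_{ij}\,\psi(v_1\otimes\cdots\otimes Xv_j\otimes\cdots\otimes v_N)
\]
to $K_i\otimes\bigotimes_{j\neq i}V_j$, and set $H=\sum_i\mathcal{C}_i^*\mathcal{C}_i$. For $\g=\mathfrak{sl}_2$, this is \eqref{Hintro}. Clearly, $\ker H=\bigcap_i\ker\mathcal{C}_i$, so that nothing changes if the terms of $H$ are given positive weights.

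\subsection{Conformal blocks}
Let $L_j$ be the integrable level $k$ module over the affine algebra $\widehat{\g}$ with top component $V_j$. A \emph{conformal block} is a linear functional on $L_1\otimes\cdots\otimes L_N$ that is invariant under all $\g$-valued rational functions on $\mathbb{P}^1$ with poles only at the $z_j$.

We need two known facts. First, a block is determined by its restriction to $V_1\otimes\cdots\otimes V_N$, and the dimension of the space of blocks is given by the fusion rules \cite{TUY89,Bea96}. Second, the weights $k\omega_\mu$ are simple currents, which fuse in the same way as the classes of $\mu$ add in $P^\vee/Q^\vee$ \cite{FG87,Li01}. Consequently, if
\begin{equation}
\label{neutral}
\mu_1+\cdots+\mu_N\in Q^\vee,
\end{equation}
then the space of blocks is one-dimensional. We let $\psi_0\in\mathcal{H}\setminus\{0\}$ be the restriction of a generator. The next lemma is the observation behind the construction in \cite{NCS11}.

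\begin{lemma}
\label{Lemma:Block}
If \eqref{neutral} holds, then $H\psi_0=0$ for both choices of couplings in \eqref{w}.
\end{lemma}

\begin{proof}
Since $\langle k\omega_{\mu_i},\theta^\vee\rangle=k$, we have $e_\theta(-1)v_+=0$ in $L_i$. Thus, the equivariant map $X\otimes v\mapsto X(-1)v$ vanishes on $K_i$. Invariance under the functions $X/(z-z_i)$ now gives $\mathcal{C}_i\psi_0=0$ for rational couplings.

The map $X\otimes v\mapsto Xv$ also vanishes on $K_i$, because $K_i\not\cong V_i$. Invariance under constant functions therefore gives $\mathcal{C}_i\psi_0=0$ for the couplings $w_{ij}=1$. It remains to note that $(z_i+z_j)/(z_i-z_j)=2z_i/(z_i-z_j)-1$.
\end{proof}

\subsection{Lattice Laughlin Hamiltonians}
Fix an integer $q\geq2$. The $M$-particle space $\mathcal{F}_M$ consists of the functions $\psi:\{1,\ldots,N\}^M\to\C$ that vanish whenever two arguments coincide and are multiplied by $(-1)^q$ when two arguments are exchanged. For an $(M-1)$-tuple $J$, we have $(d_j\psi)(J)=\psi(j,J)$, while $n_j$ multiplies by $1$ if $j$ is among the arguments and by $0$ otherwise. For $p_1,\ldots,p_Q\in\mathbb{N}$, with $Q=0$ allowed, we define $\Lambda_i$ by \eqref{Lambda} and set
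\[
H_{\mathrm{L}}=\sum_{i=1}^N\Lambda_i^*\Lambda_i\quad\text{on }\mathcal{F}_M.
\]

Introducing the polynomials
\[
g(x)=\prod_{j=1}^N(x-z_j),\qquad \Psi_0(x_1,\ldots,x_M)=\prod_{a<b}(x_a-x_b)^q\prod_{a=1}^M\prod_{l=1}^Q(x_a-\eta_l)^{p_l},
\]
the lattice Laughlin state is given by
\begin{equation}
\label{psiL}
\psi_{\mathrm{L}}(j_1,\ldots,j_M)=\frac{\Psi_0(z_{j_1},\ldots,z_{j_M})}{g^\prime(z_{j_1})\cdots g^\prime(z_{j_M})}.
\end{equation}
The models in \cite{TNCS14,Nie15} have $qM+p_1+\cdots+p_Q=N$. Site-dependent phases in the state, which are allowed there, can be absorbed into the $d_j$.

\section{First order equations for the spin models}
\label{Sec:PDE}
For $y=(y_1,\ldots,y_N)\in Y_1\times\cdots\times Y_N$, we consider the linear map
\begin{equation}
\label{Theta}
\Theta_y:\bigoplus_{i=1}^N\n_{y_i}\to\bigoplus_{j=1}^N\g/\p_{y_j},\qquad (X_i)_i\mapsto\Big(\sum_{i\neq j}w_{ij}X_i\Big)_j.
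\end{equation}
Its source and target have the same dimension, and the target is the tangent space at $y$.

\begin{proposition}
\label{Prop:PDE}
Let the couplings $w_{ij}$ be arbitrary. If $\Theta_y$ is invertible for some $y$, then $\dim\ker H\leq1$.
\end{proposition}

\begin{proof}
Let $\psi\in\ker H$. Take any $y$, non-zero vectors $v_j\in y_j$ and elements $X_i\in\n_{y_i}$, and put $Z_j=\sum_{i\neq j}w_{ij}X_i$. By \eqref{K}, we may evaluate $\mathcal{C}_i\psi$ at $X_i\otimes v_1\otimes\cdots\otimes v_N$. Summing over $i$, we obtain
\begin{equation}
\label{flow}
\frac{d}{ds}\psi\big(e^{sZ_1}v_1\otimes\cdots\otimes e^{sZ_N}v_N\big)\Big|_{s=0}=0.
\end{equation}

Suppose that $\psi^\prime\in\ker H$ is non-zero. The vectors $v_1\otimes\cdots\otimes v_N$ under consideration span $V_1\otimes\cdots\otimes V_N$, so $F=\psi/\psi^\prime$ is a well-defined rational function on the irreducible variety $Y_1\times\cdots\times Y_N$. By \eqref{flow}, $dF$ vanishes on the image of $\Theta_y$ wherever $\psi^\prime\neq0$.

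The maps $\Theta_y$ form a morphism of vector bundles of equal rank. Hence they are invertible on a Zariski open set, which is non-empty by assumption. It follows that $F$ is equal to a constant $c$. Then $\psi-c\psi^\prime$ vanishes on a spanning set, and so $\psi=c\psi^\prime$.
\end{proof}

We first test invertibility at torus fixed points.

\begin{lemma}
\label{Lemma:Fixed}
Suppose that $\nu_j\in W\mu_j$ satisfy $\nu_1+\cdots+\nu_N=0$, and let $y$ be the corresponding fixed point. For rational couplings, $\Theta_y$ is invertible. For trigonometric couplings, it is invertible provided that
\[
t_\alpha:=\prod_{j=1}^Nz_j^{\langle\nu_j,\alpha\rangle}\neq-1\quad\text{for all roots }\alpha.
\]
\end{lemma}

\begin{proof}
Let $A_\alpha=\{j\mid\langle\nu_j,\alpha\rangle=1\}$. Since the $\nu_j$ sum to zero, the disjoint sets $A_\alpha$ and $A_{-\alpha}$ have the same size. By \eqref{fixed}, $\Theta_y$ is the direct sum over all roots $\alpha$ of the square matrices $(w_{ij})_{i\in A_\alpha,\,j\in A_{-\alpha}}$.

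Let $w(z_i,z)$ denote $w_{ij}$ with $z_j$ replaced by $z$. Suppose that $\phi(z)=\sum_{i\in A_\alpha}c_iw(z_i,z)$ vanishes at $z_j$ for all $j\in A_{-\alpha}$. Since $\phi$ has at most simple poles and is finite at infinity,
\[
\phi(z)=c\prod_{j\in A_{-\alpha}}(z-z_j)\Big/\prod_{i\in A_\alpha}(z-z_i)
\]
for some constant $c$. In the rational case, $c=\phi(\infty)=0$. In the trigonometric case, $\phi(0)=-\phi(\infty)$ reads $c(t_\alpha^{-1}+1)=0$, and again $c=0$. Thus $\phi=0$, and taking residues we find that all $c_i$ vanish.
\end{proof}

For the uniform $SU(n)$ model, it is more convenient to use a point that is not fixed by the torus. We rely on a theorem of Sourour \cite{Sou86}: \emph{if $A$ is an invertible, non-scalar $n\times n$ matrix and $\prod_{a=1}^n\beta_a\gamma_a=\det A$, then $A=BC$ for some matrices $B$ and $C$ with eigenvalues $\beta_1,\ldots,\beta_n$ and $\gamma_1,\ldots,\gamma_n$, respectively.}

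\begin{lemma}
\label{Lemma:SUn}
Let $\g=\mathfrak{sl}_n$, $V_j=S^k\C^n$ for all $j$, and $N=nM$ with $M\geq2$. For trigonometric couplings, $\Theta_y$ is invertible for some $y$.
\end{lemma}

\begin{proof}
Divide the sites into $M$ groups of $n$. For $s\geq3$, let $A_s$ be the diagonal matrix whose entries are the $z_j$ in the $s$th group. Choose $D=\mathrm{diag}(\delta_1,\ldots,\delta_n)$ such that $\det D=z_1\cdots z_N$, all sums $\delta_a+\delta_b$ are non-zero, and $D(A_3\cdots A_M)^{-1}$ is not scalar. A generic $D$ with the given determinant will do. By Sourour's theorem, there are matrices $A_1$ and $A_2$, with the first and second group as eigenvalues, such that $A_1\cdots A_M=D$. The matrix polynomial
\[
\Gamma(z)=(z-A_1)\cdots(z-A_M)
\]
is monic and satisfies $\Gamma(0)=(-1)^MD$ and $\det\Gamma(z)=\prod_j(z-z_j)$. In particular, $\ker\Gamma(z_j)$ is a line $\C u_j$, and we take $y_j=[u_j]\in\mathbb{P}^{n-1}$. Then $\p_{y_j}$ consists of the traceless matrices that preserve $\C u_j$, and $\n_{y_j}$ of those that annihilate $u_j$ and have image in $\C u_j$.

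Given $(X_i)_i\in\ker\Theta_y$, we put
\[
\Phi(z)=\sum_{i=1}^N\frac{z_i+z}{z_i-z}X_i.
\]
At $z_j$, the residue of $\Phi$ is $-2z_jX_j\in\n_{y_j}$. The constant term of its Laurent expansion is $-X_j+\sum_{i\neq j}w_{ij}X_i$, which belongs to $\p_{y_j}$.

We claim that $\Gamma\Phi\Gamma^{-1}$ is regular at $z_j$. Near this point, we can write
\[
\Gamma(z)=U(z)\,\mathrm{diag}(z-z_j,1,\ldots,1)\,T(z),
\]
with $U$ and $T$ holomorphic and invertible, and then $T(z_j)u_j\in\C e_1$. The residue $\rho$ of $T\Phi T^{-1}$ has non-zero entries only in positions $(1,b)$ with $b>1$. The constant term of $T\Phi T^{-1}$ is the sum of a matrix preserving $\C e_1$ and the commutator $[T^\prime T^{-1}(z_j),\rho]$. The latter also preserves $\C e_1$, since $\rho e_1=0$ and $\mathrm{im}\,\rho\subset\C e_1$. Hence the entries of $T\Phi T^{-1}$ in positions $(a,1)$ with $a>1$ vanish at $z_j$. Conjugation by the diagonal factor divides these entries by $z-z_j$, multiplies those in positions $(1,b)$ with $b>1$ by $z-z_j$, and leaves the rest unchanged. This proves the claim.

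Since $\Gamma$ is monic, $\Gamma\Phi\Gamma^{-1}$ tends to $C:=\Phi(\infty)$ at infinity, and therefore equals $C$ everywhere. Evaluating at $z=0$ and using $\Phi(0)=-C$, we get $DC+CD=0$. By our choice of $D$, this forces $C=0$. Thus $\Phi=0$, and all $X_i$ vanish.
\end{proof}

\section{Ground states of the spin models}
\label{Sec:Spin}
We can now prove our first main result.

\begin{theorem}
\label{Thm:Spin}
Let $k\in\mathbb{N}$, and let the positions of the sites be arbitrary. For rational couplings, we have $\ker H=\C\psi_0$ whenever \eqref{neutral} holds. For trigonometric couplings, we have $\ker H=\C\psi_0$ in each of the following cases:
\begin{enumerate}
\item $N\geq4$ is even and all sites carry the same coweight $\mu$, with $-\mu\in W\mu$;
\item $\g=\mathfrak{sl}_n$, $N\geq4$ is even, half of the sites carry $S^k\C^n$ and the other half carry its dual;
\item $\g=\mathfrak{sl}_n$, $N=nM$ with $M\geq2$, and all sites carry $S^k\C^n$.
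\end{enumerate}
\end{theorem}

\begin{proof}
Condition \eqref{neutral} holds in all three cases; in Case (1), this is because $2\mu=\mu-(-\mu)\in Q^\vee$. By Lemma \ref{Lemma:Block} and Prop.~\ref{Prop:PDE}, it is enough to find one $y$ for which $\Theta_y$ is invertible.

The orbit $W\mu_j$ is the set of all weights of a minuscule module over the Langlands dual Lie algebra. If \eqref{neutral} holds, the tensor product of these modules has its weights in the root lattice of that algebra, and so has the weight zero. Thus there are $\nu_j\in W\mu_j$ with sum zero, and Lemma \ref{Lemma:Fixed} settles the rational case.

We turn to trigonometric couplings. For a set $B$ of $N/2$ sites, let
\[
t_B=\prod_{j\in B}z_j\Big/\prod_{j\notin B}z_j.
\]

In Case (1), there is a set $B$ with $t_B\neq-1$. Otherwise, exchanging $i\in B$ with $j\notin B$ would give $z_i^2=z_j^2$ for all $i\neq j$, which is impossible for more than two distinct numbers. We take $\nu_j=\mu$ for $j\in B$ and $\nu_j=-\mu$ for $j\notin B$. Then each $t_\alpha$ equals $1$ or $t_B^{\pm1}$, and Lemma \ref{Lemma:Fixed} applies.

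In Case (2), let $B$ be the set of sites carrying $S^k\C^n$. In standard coordinates, the two Weyl orbits are $\{\epsilon_a\}$ and $\{-\epsilon_a\}$. If $t_B\neq-1$, we take $\nu_j=\epsilon_1$ on $B$ and $\nu_j=-\epsilon_1$ elsewhere. If $t_B=-1$, we choose $i\in B$ and $j\notin B$ with $z_j\neq-z_i$, which is possible since $N\geq4$, and modify this choice by setting $\nu_i=\epsilon_2$ and $\nu_j=-\epsilon_2$. With $t=z_i/z_j\neq\pm1$, each $t_\alpha$ is then one of $1$, $t^{\pm1}$, $-t^{\pm1}$, $-t^{\pm2}$. None of these equals $-1$.

Case (3) follows from Lemma \ref{Lemma:SUn}.
\end{proof}

Case (1) includes the $SO(n)$ models. For $\g=\mathfrak{sl}_2$, it reads as follows.

\begin{corollary}
For every spin $S\in\frac12\mathbb{N}$, every even $N\geq4$ and all positions of the sites, the Hamiltonian \eqref{Hintro} has a unique ground state, for either choice of couplings in \eqref{w}.
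\end{corollary}

\begin{remark}
In Case (3), the ground state is explicit, and no input from conformal field theory is needed. Identify $\psi\in\mathcal{H}$ with the polynomial $\psi(u_1^k\otimes\cdots\otimes u_N^k)$ in $u_j\in\C^n$, and let $\vartheta$ be the determinant whose $j$th column is $(u_j,z_ju_j,\ldots,z_j^{M-1}u_j)$. Take $X\in\n_{[u_i]}$. The derivation associated with $X$ and the rational couplings replaces column $j\neq i$ by $(z_j^sXu_j/(z_i-z_j))_s$. Modulo column $i$, this is
\[
\Big(-\sum_{r<s}z_i^{s-1-r}X\,z_j^ru_j\Big)_s,
\]
which is the image of column $j$ under a nilpotent matrix that does not depend on $j$ and annihilates column $i$. Hence the derivation annihilates $\vartheta$. So does the one with couplings $w_{ij}=1$, since $X$ is traceless and $Xu_i=0$. By \eqref{K}, the non-zero state $\vartheta^k$ spans $\ker H$.
\end{remark}

\section{Ground states of the Laughlin models}
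\label{Sec:Laughlin}
To $\psi\in\mathcal{F}_M$, we associate the unique polynomial $\Psi(x_1,\ldots,x_M)$ of degree at most $N-1$ in each variable such that
\[
\Psi(z_{j_1},\ldots,z_{j_M})=g^\prime(z_{j_1})\cdots g^\prime(z_{j_M})\,\psi(j_1,\ldots,j_M).
\]
It is multiplied by $(-1)^q$ when two variables are exchanged. For $J=(j_2,\ldots,j_M)$, we write
\[
f_J(x)=\frac{\Psi(x,z_{j_2},\ldots,z_{j_M})}{g^\prime(z_{j_2})\cdots g^\prime(z_{j_M})},\qquad P_J(x)=\prod_{j\in J}(x-z_j).
\]
If $J$ has a repeated entry, then $f_J=0$. In all cases, $P_J$ divides $f_J$, and
\begin{equation}
\label{Lagrange}
\frac{f_J(x)}{g(x)}=\sum_{j=1}^N\frac{\psi(j,J)}{x-z_j}.
\end{equation}

\begin{lemma}
\label{Lemma:Interp}
Let $J$ have distinct entries, and put
\[
A_J=f_J^\prime-q\frac{P_J^\prime}{P_J}f_J-\sum_{l=1}^Q\frac{p_l}{x-\eta_l}f_J.
\]
For $i\notin J$, we have $A_J(z_i)=g^\prime(z_i)(\Lambda_i\psi)(J)$. For $i\in J$, we have
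\[
A_J(z_i)=(1-q)f_J^\prime(z_i)=(1-q)g^\prime(z_i)(\Lambda_i\psi)(J).
\]
\end{lemma}

\begin{proof}
Comparing constant terms of the Laurent expansions at $z_i$ in \eqref{Lagrange}, we find
\[
\sum_{j\neq i}\frac{\psi(j,J)}{z_i-z_j}=\frac{f_J^\prime(z_i)}{g^\prime(z_i)}-\psi(i,J)\sum_{j\neq i}\frac{1}{z_i-z_j}.
\]
When this is substituted into \eqref{Lambda}, the last sum cancels against the term $-1$ in $qn_j-1$. Since $g^\prime(z_i)\psi(i,J)=f_J(z_i)$, the formula for $i\notin J$ follows. If $i\in J$, then $\psi(i,J)=0$, so that $g^\prime(z_i)(\Lambda_i\psi)(J)=f_J^\prime(z_i)$. Moreover, $P_J^\prime f_J/P_J$ then takes the value $f_J^\prime(z_i)$ at $z_i$.
\end{proof}

We introduce the operators
\[
\mathcal{D}_a=\frac{\partial}{\partial x_a}-\sum_{b\neq a}\frac{q}{x_a-x_b}-\sum_{l=1}^Q\frac{p_l}{x_a-\eta_l}=\Psi_0\circ\frac{\partial}{\partial x_a}\circ\Psi_0^{-1}.
\]
They commute with each other and act on the ring $\mathcal{R}$ obtained from $\C[x_1,\ldots,x_M]$ by inverting all $x_a-x_b$ and $x_a-\eta_l$. This ring is factorial, and the elements $x_a-z_i$ are pairwise non-associate primes in it. We also put $R(x)=\prod_{l=1}^Q(x-\eta_l)$.

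\begin{lemma}
\label{Lemma:Div}
If $H_{\mathrm{L}}\psi=0$, then $R(x_a)\mathcal{D}_a\Psi$ is a polynomial divisible by $g(x_a)$, for each $a$.
\end{lemma}

\begin{proof}
We first show that $\Psi$ vanishes when $x_1=x_2$, assuming $M\geq2$. For odd $q$, this follows from antisymmetry. For even $q$, fix $j_3,\ldots,j_M$ and consider $h(x)=\Psi(x,x,z_{j_3},\ldots,z_{j_M})$. We have $h(z_i)=0$, and by symmetry $h^\prime(z_i)$ is a multiple of $f_J^\prime(z_i)$ with $J=(i,j_3,\ldots,j_M)$. The latter vanishes, either by Lemma \ref{Lemma:Interp} or because $J$ has a repeated entry. Since $\deg h\leq2N-2$, we get $h=0$. As $\Psi(x,x,x_3,\ldots,x_M)$ has degree less than $N$ in each of $x_3,\ldots,x_M$, it vanishes identically.

It follows that $\Psi$ is divisible by all $x_a-x_b$. Hence $E=R(x_1)\mathcal{D}_1\Psi$ is a polynomial, of degree less than $N$ in each of $x_2,\ldots,x_M$. Its restriction $E(x,z_{j_2},\ldots,z_{j_M})$ is zero if $J$ has a repeated entry, and a multiple of $R(x)A_J(x)$ otherwise. By Lemma \ref{Lemma:Interp}, it vanishes at $x=z_i$ in both cases. Therefore $E(z_i,x_2,\ldots,x_M)=0$ for every $i$. This is the assertion for $a=1$, and the general case follows by symmetry.
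\end{proof}

The degree of $R(x_1)\mathcal{D}_1\Psi$ in $x_1$ is at most $N+Q-2$. If $Q\leq1$, the lemma thus already gives $\mathcal{D}_1\Psi=0$. For larger $Q$, we exploit the fact that $\mathcal{D}_1$ and $\mathcal{D}_2$ commute.

\begin{proposition}
\label{Prop:Cluster}
If $H_{\mathrm{L}}\psi=0$, then $\Psi$ is divisible by $\prod_{a<b}(x_a-x_b)^q$.
\end{proposition}

\begin{proof}
We may assume that $M\geq2$ and $\Psi\neq0$. Write $\Psi=(x_1-x_2)^s\Xi$, where $\Xi$ is a polynomial whose restriction $c(x,x_3,\ldots,x_M)$ to $x_1=x_2=x$ is non-zero. Suppose that $s<q$.

By Lemma \ref{Lemma:Div}, we have $\mathcal{D}_a\Psi\in g(x_a)\mathcal{R}$. Since $\mathcal{D}_b$ commutes with multiplication by $g(x_a)$ for $b\neq a$, the element $\mathcal{D}_1\mathcal{D}_2\Psi=\mathcal{D}_2\mathcal{D}_1\Psi$ is divisible by both $g(x_1)$ and $g(x_2)$, and hence by their product.

Let $\mathcal{R}^\prime$ be defined in the same way as $\mathcal{R}$, except that $x_1-x_2$ is not inverted. Keeping the terms of lowest order in $x_1-x_2$, we obtain
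\[
\mathcal{D}_1\mathcal{D}_2\Psi=(x_1-x_2)^{s-2}\big((q-s)(s-1-q)\,\Xi+(x_1-x_2)\,\Xi_1\big)
\]
for some $\Xi_1\in\mathcal{R}^\prime$. The second factor belongs to $\mathcal{R}^\prime\cap g(x_1)g(x_2)\mathcal{R}=g(x_1)g(x_2)\mathcal{R}^\prime$.

We now set $x_1=x_2=x$. The denominators in $\mathcal{R}^\prime$ remain coprime to $g(x)$, and $(q-s)(s-1-q)\neq0$. Hence $g(x)^2$ divides $c$. However, $c$ is non-zero and has degree at most $2N-2$ in $x$. This contradiction shows that $s\geq q$, and symmetry completes the proof.
\end{proof}

This leads to our second main result.

\begin{theorem}
\label{Thm:Laughlin}
Let $q\geq2$ and $M\geq1$, and assume that
\begin{equation}
\label{bounds}
q(M-1)+\sum_{l=1}^Qp_l\leq N-1,\qquad Q\leq q(M-1)+1.
\end{equation}
Then $\ker H_{\mathrm{L}}=\C\psi_{\mathrm{L}}$, for all positions of the sites and of the quasiholes.
\end{theorem}

\begin{proof}
By the first inequality, $\Psi_0$ has degree at most $N-1$ in each variable, so it is the polynomial associated with $\psi_{\mathrm{L}}$. In particular, $\psi_{\mathrm{L}}\neq0$. From $\mathcal{D}_1\Psi_0=0$, we get $A_J=0$ for all $J$. Since $q\neq1$, Lemma \ref{Lemma:Interp} gives $\Lambda_i\psi_{\mathrm{L}}=0$.

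Conversely, let $H_{\mathrm{L}}\psi=0$. By Prop.~\ref{Prop:Cluster}, we have $\Psi=\Sigma\prod_{a<b}(x_a-x_b)^q$, where $\Sigma$ is a polynomial of degree at most $N-1-q(M-1)$ in each variable. Then
\[
R(x_1)\mathcal{D}_1\Psi=\prod_{a<b}(x_a-x_b)^q\cdot R(x_1)\Big(\frac{\partial}{\partial x_1}-\sum_{l=1}^Q\frac{p_l}{x_1-\eta_l}\Big)\Sigma.
\]
By Lemma \ref{Lemma:Div}, the second factor is divisible by $g(x_1)$. Its degree in $x_1$ is at most $N-2-q(M-1)+Q$, which is less than $N$ by the second inequality in \eqref{bounds}. Hence $\mathcal{D}_1\Psi=0$. By symmetry, $\mathcal{D}_a\Psi=0$ for all $a$, which means that $\Psi/\Psi_0$ is constant.
\end{proof}

The first inequality in \eqref{bounds} holds whenever $qM+\sum_lp_l=N$. The theorem thus covers all models without quasiholes in \cite{TNCS14} that are built from \eqref{Lambda}, and any further non-negative terms that annihilate $\psi_{\mathrm{L}}$ are redundant on $\mathcal{F}_M$. Since the eigenvalues of $H_{\mathrm{L}}$ depend continuously on the $\eta_l$, we also obtain the following.

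\begin{corollary}
Assume \eqref{bounds}. Along any compact path of quasihole positions that avoids the sites, the ground state is non-degenerate and the gap above it has a positive lower bound.
\end{corollary}

\begin{remark}
The second inequality in \eqref{bounds} cannot simply be dropped. Take $q=2$, $M=1$, $Q=2$, $p_1=p_2=1$ and $R=x^2-1$, and let the $N=4$ sites be the roots of $g=x(x^3-3x-4)$. These roots are simple and differ from $\pm1$. For $f=x^3+2$, we have $Rf^\prime-R^\prime f=g$. By Lemma \ref{Lemma:Interp}, both $f$ and $R$ define zero modes, and they are linearly independent.
\end{remark}

Finally, we consider the trigonometric version of the model without quasiholes. With $Q=0$ and $N=qM$, it is built from the operators
\[
\widetilde{\Lambda}_i=(q-2)d_i+\sum_{j\neq i}\frac{z_i+z_j}{z_i-z_j}\big(d_j-d_i(qn_j-1)\big).
\]

\begin{proposition}
Let $q\geq2$, $M\geq2$ and $N=qM$. For all positions of the sites, the kernel of $\sum_i\widetilde{\Lambda}_i^*\widetilde{\Lambda}_i$ on $\mathcal{F}_M$ is $\C\psi_{\mathrm{L}}$.
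\end{proposition}

\begin{proof}
On $\mathcal{F}_M$, we have $d_i\sum_{j\neq i}(qn_j-1)=(1-q)d_i$, and therefore
\[
\widetilde{\Lambda}_i=2z_i\Lambda_i-\Upsilon,\qquad \Upsilon=\sum_{j=1}^Nd_j.
\]
By \eqref{Lagrange}, $\upsilon_J:=(\Upsilon\psi)(J)$ is the coefficient of $x^{N-1}$ in $f_J$. For $\psi=\psi_{\mathrm{L}}$, we have $\deg f_J\leq N-q$, so that $\Upsilon\psi_{\mathrm{L}}=0$ and $\widetilde{\Lambda}_i\psi_{\mathrm{L}}=0$. In view of Thm.~\ref{Thm:Laughlin}, it remains to show that every zero mode $\psi$ satisfies $\Upsilon\psi=0$.

Fix $J$ with distinct entries, and let $B_J=g^\prime-qP_J^\prime g/P_J$. This polynomial equals $g^\prime(z_i)$ at $z_i$ for $i\notin J$, and $(1-q)g^\prime(z_i)$ for $i\in J$. By Lemma \ref{Lemma:Interp}, the polynomial $2xA_J-\upsilon_JB_J$ vanishes at all $N$ sites. Its degree is at most $N-1$, and hence
\begin{equation}
\label{AB}
2xA_J=\upsilon_JB_J.
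\end{equation}
The coefficients of $x^{N-1}$ give $2(q-1)\upsilon_J=q\upsilon_J$, so that $\upsilon_J=0$ if $q\geq3$.

If $q=2$, we divide \eqref{AB} by $xP_J^2$ and obtain
\[
2\big(f_J/P_J^2\big)^\prime=\frac{\upsilon_J}{x}\big(g/P_J^2\big)^\prime.
\]
Take $j\in J$, which exists since $M\geq2$. The function $g/P_J^2$ has a simple pole at $z_j$, with some residue $r\neq0$. The right-hand side then has residue $\upsilon_Jr/z_j^2$ at $z_j$, whereas the left-hand side is a derivative and has residue zero. Thus $\upsilon_J=0$ in this case too.
\end{proof}

\section{Outlook}
\label{Sec:Out}
Our results concern finite systems. They show that the gap above the ground state is positive, but give no bound that is uniform in $N$. Such a bound for the two-dimensional models, with suitably normalised terms, would require quite different methods.

For the spin models, Prop.~\ref{Prop:PDE} applies to arbitrary couplings, so other choices than \eqref{w} can be tested by computing a single determinant. It does not apply when the sites carry representations that are not simple currents, since the null vector conditions then include equations of higher order. We have also not determined the zero modes of the trigonometric Hamiltonians when \eqref{neutral} fails.

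For the Laughlin models, it would be interesting to know whether the bound on $Q$ in \eqref{bounds} is optimal when $M\geq2$. It is also natural to ask whether the interpolation argument extends to the lattice Moore--Read Hamiltonians of \cite{GCSN15}, where quasiholes should produce a degenerate ground state space.

\end{document}
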